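\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Convergence to the $N$-wave with nonlocal diffusion]
{A short proof of convergence to the $N$-wave for a subcritical
convection-diffusion equation with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazacu, Ignat and Pazoto proved that, for $1<q<2$, the entropy solutions of
$u_t+|u|^{q-1}u_x=J\ast u-u$ with integrable data approach an $N$-wave. We
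give a short direct proof. First, a barrier built from the primitive $U$ of a
nonnegative solution gives $tu^q\leq \frac q{q-1}U$. Two linear inequalities
for $U$ and dominated convergence then settle the nonnegative case. Finally,
solutions that change sign are reduced to this case by comparison. The
argument needs no viscous approximation, no Oleinik estimate, no compactness
and no uniqueness theorem for the limit problem.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the theorem of Cazacu, Ignat and
Pazoto \cite{CIP} on the large time behavior of the problem
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t+f(u)_x=Lu,& x\in \rr,\ t>0,\\[6pt]
u(0)=\varphi,
\end{array}
\right.
\end{equation}
where $1<q<2$,
\[
f(u)=\frac{|u|^{q-1}u}q,\qquad Lu=J\ast u-u,
\]
and the kernel $J\in L^1(\rr)$ is nonnegative and even, with $\int_\rr J=1$.
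We write $q'=q/(q-1)$, $s^\pm=\max\{\pm s,0\}$, and $\|\cdot\|_p$ for the norm
of $L^p(\rr)$. The proof rests on a pointwise bound for a solution in terms of
its own primitive,
\[
U(t,x)=\int_{-\infty}^x u(t,y)\,dy .
\]

\begin{theorem}\label{key}
Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ be nonnegative. Then the entropy
solution of \eqref{eq} is nonnegative and satisfies
\begin{equation}\label{est.key}
t\,u^q(t,x)\leq q'\,U(t,x)\qquad\text{for all $t>0$ and a.e. $x\in\rr$.}
\end{equation}
\end{theorem}

The $N$-wave of mass $M\geq0$ is
\begin{equation}\label{nwave}
w_M(t,x)=\Big(\frac xt\Big)^{\frac1{q-1}}\mathbf 1_{\{0<x<r(t)\}},
\qquad r(t)=(q'M)^{1/q'}\,t^{1/q},
\end{equation}
and $w_{-M}=-w_M$. It is the entropy solution of $w_t+f(w)_x=0$ with datum
$M\delta_0$ \cite{LP}, but we shall only use formula \eqref{nwave}. The result
we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.3]{CIP}}]\label{main}
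Let $1<q<2$ and $\int_\rr x^2J(x)\,dx<\infty$. If $\varphi\in L^1(\rr)$ has
mass $M=\int_\rr\varphi$ and $u$ is an entropy solution of \eqref{eq}, then
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac1q\left(1-\frac1p\right)}\|u(t)-w_M(t)\|_p=0,
\qquad 1\leq p<\infty .
\end{equation}
\end{theorem}

In \cite{CIP} the theorem is stated for $M\neq0$, a restriction that we do not
need. The proof there follows the plan of Escobedo, V\'azquez and Zuazua
\cite{EVZ} for $Lu=u_{xx}$. A nonlocal maximum principle, applied to a viscous
approximation, gives the Oleinik estimate $(u^{q-1})_x\leq1/t$ for nonnegative
solutions. Estimates of tails and translations make the rescaled solutions
compact. Their limits are shown to be entropy solutions with datum
$M\delta_0$, and are identified by the uniqueness theorem of Liu and Pierre
\cite{LP}. Solutions that change sign require a second argument, based on
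compensated compactness. Later work on related equations \cite{IS,EIQ,CD,DIQ}
also goes through compactness and uniqueness of the limit, and \cite{DIQ},
which allows changes of sign, again uses compensated compactness.

We observe instead that \eqref{est.key} is an \emph{equality} for the $N$-wave
to the left of its shock. A sharp upper bound for $U$ therefore gives a sharp
upper bound for $u$, and for functions of equal mass a one-sided bound is
enough for convergence in $L^1$. The same inequality prevents the mass from
travelling faster than the shock. If $u$ changes sign, comparison shows that
$u^+$ and $u^-$ each approach an $N$-wave. Since $u^+u^-=0$, whereas any two
nontrivial $N$-waves overlap, one of the two waves is zero. The only result
about \eqref{eq} that we quote is the existence of solutions for bounded
integrable data.

Several ingredients have a history. Inequality \eqref{est.key} is not new in
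itself: it can be obtained by integrating the Oleinik estimate of
\cite{EVZ,CIP}. Without diffusion it is the homogeneity estimate of B\'enilan
and Crandall \cite{BC} for $U$. For $Lu=u_{xx}$ it is the bound on
$(U^{1/q'})_x$ that Benachour and Lauren\c cot \cite{BL} proved by Bernstein's
method; see also \cite{BBL}. Passing to the primitive is classical in this
subject \cite{Lax,LP,BKL,EIQ}, and our upper bound for $U$ is a version of the
easy half of the Hopf--Lax formula. Following the decreasing masses of $u^\pm$
is a device familiar from the porous medium equation, cf.\ \cite{KV,Va}. What
we have not found elsewhere is the proof of \eqref{est.key} by a barrier,
directly for entropy solutions, and the way these facts are combined to
replace both compactness arguments and the uniqueness theorem.

Section \ref{sec.entropy} fixes the notion of solution and contains a
comparison lemma. In Section \ref{sec.estimates} we prove Theorem \ref{key}
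and the two bounds for $U$. Theorem \ref{main} is proved for bounded
nonnegative data and $p=1$ in Section \ref{sec.positive}, and in general in
Section \ref{sec.sign}.

\section{Entropy solutions and comparison}\label{sec.entropy}

Let $v$ and $h$ be locally bounded on $(0,T)\times\rr$, $T\leq\infty$. We call
$v$ a \emph{Kru\v zkov solution with source $h$} if
\begin{equation}\label{kruzkov}
\partial_t|v-k|+\partial_x|f(v)-f(k)|\leq\sgn(v-k)\,h
\quad\text{in }\mathcal D'((0,T)\times\rr),\quad\text{for all }k\in\rr .
\end{equation}
Here $|f(v)-f(k)|=\sgn(v-k)(f(v)-f(k))$, because $f$ is increasing. Taking
$|k|$ large shows that $v_t+f(v)_x=h$. By the chain rule, every locally
Lipschitz function $v$ is a Kru\v zkov solution with source $v_t+f(v)_x$.

\begin{definition}\label{def}
An \emph{entropy solution} of \eqref{eq} with $\varphi\in L^1(\rr)$ is a
function
\[
u\in L^\infty((0,\infty),L^1(\rr))\cap L^\infty_{loc}((0,\infty),L^\infty(\rr))
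\]
that is a Kru\v zkov solution with source $Lu$ and satisfies
\begin{equation}\label{initial}
\esslim_{t\downarrow0}\int_{-R}^R|u(t,x)-\varphi(x)|\,dx=0
\qquad\text{for all }R>0 .
\end{equation}
\end{definition}

This is the class used in \cite{CIP}, where \eqref{eq} is shown to have
exactly one solution in it. We do not rely on that fact, since our proof
applies to every solution in the class. We shall see in Section \ref{sec.sign}
that each has a representative in $C((0,\infty),L^1(\rr))$, to which
\eqref{limit} refers.

We quote the following existence result of Cifani and Jakobsen \cite{CJ}; see
also \cite[Section 2]{ACJ}. The L\'evy measure of those papers is here
$J(z)\,dz$. As it is finite, their entropy inequality gives \eqref{kruzkov}
with source $Lu$ when the radius at which they split the operator tends to
zero.

\begin{proposition}\label{existence}
For $\varphi\in L^1(\rr)\cap L^\infty(\rr)$, problem \eqref{eq} has an entropy
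solution $u\in C([0,\infty),L^1(\rr))$, with
$\|u(t)\|_\infty\leq\|\varphi\|_\infty$ for all $t\geq0$.
\end{proposition}

We denote this solution by $u(t)=S(t)\varphi$. Since $u$, $f(u)$ and $Lu$
belong to $C([0,\infty),L^1(\rr))$, the equation can be integrated in $x$.
Integration over $\rr$ shows that the mass is conserved, because
$\int_\rr Lu=0$. Integration over $(-\infty,x)$ gives
\begin{equation}\label{HJ}
U_t+f(u)=LU,\qquad U_x=u .
\end{equation}
In particular $U$ is bounded and Lipschitz on $[0,\infty)\times\rr$, and
\eqref{HJ} holds almost everywhere.

The next lemma is Kru\v zkov's comparison principle \cite{Kr}, with an error
term that Gronwall's argument absorbs. We include the standard proof.

\begin{lemma}\label{comparison}
Let $T<\infty$, and let $u$, $v$ be bounded Kru\v zkov solutions on
$(0,T)\times\rr$ with sources $Lu$ and $h$ respectively. Assume that, for some
$C\geq0$,
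\begin{equation}\label{super}
h\geq Lv-C(u-v)\qquad\text{a.e. on }\{u\geq v\}.
\end{equation}
If $z=(u-v)^+$ is integrable and $\frac1\delta\int_0^\delta\|z(t)\|_1\,dt\to0$
as $\delta\downarrow0$, then $u\leq v$ a.e.
\end{lemma}

\begin{proof}
Let $X$, $Y$ denote points of $(0,T)\times\rr$, let $\phi\geq0$ be a test
function and let $\rho_n$ be mollifiers on $\rr^2$. Write \eqref{kruzkov} for
$u(X)$ with $k=v(Y)$ and for $v(Y)$ with $k=u(X)$, test with
$\phi(X)\rho_n(X-Y)$, and add. Averaging the result with the corresponding
identity for the difference of the two equations, we get
\begin{multline*}
\iint\Big[(u(X)-v(Y))^+\phi_t(X)+\big(f(u(X))-f(v(Y))\big)^+\phi_x(X)\\
+H\big(u(X)-v(Y)\big)\big(Lu(X)-h(Y)\big)\phi(X)\Big]\rho_n(X-Y)\,dX\,dY\geq0,
\end{multline*}
where $H=(1+\sgn)/2$. The inequality persists if $Lu(X)-h(Y)$ is replaced by
its positive part and $H$ by a Lipschitz function
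$\theta\geq\mathbf 1_{[0,\infty)}$. Let $n\to\infty$, using the continuity of
translations in $L^1_{loc}$, and then let
$\theta\downarrow\mathbf 1_{[0,\infty)}$. This gives
\[
\partial_tz+\partial_x\big(f(u)-f(v)\big)^+
\leq\mathbf 1_{\{u\geq v\}}(Lu-h)^+\leq J\ast z+Cz,
\]
where the last inequality follows from \eqref{super}. The flux is bounded by a
multiple of $z$, so it is integrable. Integrating in $x$, we find that
$e^{-(1+C)t}\|z(t)\|_1$ agrees a.e.\ with a nonincreasing function. Its mean
over $(0,\delta)$ tends to zero with $\delta$, so it vanishes.
\end{proof}

With $h=Lv$ and $C=0$, the lemma shows that the solution in Proposition
\ref{existence} is unique and that $S(t)$ preserves order. Hence $S$ is a
semigroup, $S(t)(-\varphi)=-S(t)\varphi$, and $S(t)\varphi\geq0$ if
$\varphi\geq0$.

\section{Estimates involving the primitive}\label{sec.estimates}

\subsection{The pointwise bound}
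We turn \eqref{est.key} into an equality and use the resulting function as a
barrier. It is Lipschitz even when $u$ has shocks.

\begin{proof}[Proof of Theorem \ref{key}]
Let $u(t)=S(t)\varphi\geq0$. Fix $\eps>0$ and choose $\tau>0$ with
$\tau\|\varphi\|_\infty^q<q'\eps$. Set $\kappa=(q-1)(t+\tau)$ and
\[
v=\Big(\frac{q'(U+\eps)}{t+\tau}\Big)^{1/q},
\qquad\text{so that}\qquad \kappa f(v)=U+\eps .
\]
On any strip $[0,T]\times\rr$ the function $v$ is Lipschitz and lies between
two positive constants. It is thus a Kru\v zkov solution with source
$h=v_t+f(v)_x$. Differentiating $\kappa f(v)=U+\eps$ and using \eqref{HJ}, we
obtain
\[
\kappa f(v)_x=u,\qquad
\kappa f'(v)v_t+(q-1)f(v)=\kappa L(f(v))-f(u).
\]
Since $f$ is convex on $(0,\infty)$, we have $L(f(v))\geq f'(v)Lv$. Also
$qf(v)=vf'(v)$. Therefore
\begin{align*}
\kappa f'(v)\,(h-Lv)&\geq f'(v)u-(q-1)f(v)-f(u)\\
&=f'(v)(u-v)-\big(f(u)-f(v)\big).
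\end{align*}
On $\{u\geq v\}$ the right-hand side is at least
$-\|\varphi\|_\infty^{q-1}(u-v)$. As $\kappa f'(v)$ is bounded below by a
positive constant, \eqref{super} holds.

Finally, $(u-v)^+\leq u$ is integrable on the strip, and it vanishes for small
$t$, because then $v\geq\|\varphi\|_\infty$ by the choice of $\tau$. Lemma
\ref{comparison} gives $u\leq v$, whence $tu^q\leq q'(U+\eps)$ a.e. We let
$\eps\to0$. The inequality extends to every $t>0$ since
$u\in C([0,\infty),L^1(\rr))$.
\end{proof}

For $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ of any sign we have
$|S(t)\varphi|\leq S(t)|\varphi|$, so Theorem \ref{key} and the conservation
of mass imply
\begin{equation}\label{decay}
\|S(t)\varphi\|_\infty\leq\big(q'\|\varphi\|_1/t\big)^{1/q}.
\end{equation}

\subsection{Two linear inequalities}
The linear semigroup $e^{tL}$ is the convolution with the probability measure
\[
G_t=e^{-t}\sum_{n\geq0}\frac{t^n}{n!}J^{\ast n},\qquad J^{\ast0}=\delta_0 .
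\]
We compare $U$ with this linear evolution in two moving frames: along a
straight line, and along the shock $x=r(t)$ of the $N$-wave \eqref{nwave}.

\begin{lemma}\label{location}
Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ be nonnegative with mass $M$, let
$u(t)=S(t)\varphi$ and $U_0=U(0,\cdot)$. For all $t>0$, $x\in\rr$ and
$c\geq0$,
\begin{equation}\label{two.bounds}
U(t,x+ct)-\frac{c^{q'}t}{q'}\ \leq\ (G_t\ast U_0)(x)\ \leq\ U(t,x+r(t)).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Z$ is bounded and continuous on $[0,T]\times\rr$, locally
Lipschitz for $t>0$, and satisfies $Z_t\leq LZ$ a.e. Then
$e^tZ(t)\leq Z(0)+\int_0^tJ\ast(e^sZ(s))\,ds$, and iterating this inequality
gives
\begin{equation}\label{linear}
Z(t)\leq G_t\ast Z(0).
\end{equation}

Now let $V(t,x)=U(t,x+\gamma(t))$, where $\gamma(t)=ct$ or $\gamma(t)=r(t)$.
Then $V(0)=U_0$ and, by \eqref{HJ},
\[
V_t-LV=\gamma'(t)\,u-\frac{u^q}q\qquad\text{a.e.},
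\]
with $u$ evaluated at $(t,x+\gamma(t))$. For $\gamma(t)=ct$ the right-hand
side is at most $c^{q'}/q'$, by Young's inequality, and we apply
\eqref{linear} to $Z=V-c^{q'}t/q'$. For $\gamma=r$ it is nonnegative, since
\eqref{decay} gives
\[
\frac{u^{q-1}}q\leq\frac1q\Big(\frac{q'M}t\Big)^{1/q'}=r'(t),
\]
and we apply \eqref{linear} to $Z=-V$.
\end{proof}

\section{Large time behavior of nonnegative solutions}\label{sec.positive}

Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ be nonnegative with mass $M$, and
let $u(t)=S(t)\varphi$. We prove in three steps that
\begin{equation}\label{L1}
\lim_{t\to\infty}\|u(t)-w_M(t)\|_1=0 .
\end{equation}
Put $\la=t^{1/q}$, $u_\la(y)=\la u(t,\la y)$, $U_\la(y)=U(t,\la y)$ and
$R=r(1)$. Then $U_\la$ is the primitive of $u_\la$, the norm in \eqref{L1}
equals $\|u_\la-w_M(1)\|_1$, and Theorem \ref{key} reads
\begin{equation}\label{scaled}
0\leq u_\la\leq(q'U_\la)^{1/q}\leq(q'M)^{1/q}.
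\end{equation}

\medskip
\noindent{\bf Step I. The diffusion is negligible.}
Let $\sigma^2=\int_\rr x^2J(x)\,dx$. As $J$ is even, $J^{\ast n}$ has second
moment $n\sigma^2$, so $G_t$ has second moment $t\sigma^2$. For every
$\delta>0$, Chebyshev's inequality and $q<2$ give
\begin{equation}\label{chebyshev}
G_t(\{|x|>\delta\la\})\leq\sigma^2\delta^{-2}\la^{q-2}\to0
\qquad\text{as }t\to\infty .
\end{equation}
Since $U_0$ is bounded, with $U_0(-\infty)=0$ and $U_0(+\infty)=M$, it follows
that
\begin{equation}\label{step}
\lim_{t\to\infty}(G_t\ast U_0)(\la y)=
\begin{cases}0,&y<0,\\ M,&y>0.\end{cases}
\end{equation}

\medskip
\noindent{\bf Step II. Location of the mass.}
Let $0\leq y<b$. The first inequality in \eqref{two.bounds}, with $c=b\la/t$
and $x=\la(y-b)$, becomes
\[
U_\la(y)\leq\frac{b^{q'}}{q'}+(G_t\ast U_0)(\la(y-b)).
\]
We use \eqref{step} and then let $b\downarrow y$, to find
\begin{equation}\label{upper}
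\limsup_{\la\to\infty}\,(q'U_\la(y))^{1/q}\leq y^{q'/q}=y^{\frac1{q-1}},
\qquad y\geq0 .
\end{equation}
In particular $U_\la(0)\to0$. For $y>R$, the second inequality in
\eqref{two.bounds} gives
\[
M\geq U_\la(y)\geq(G_t\ast U_0)(\la(y-R))\to M .
\]
The functions $U_\la$ are uniformly Lipschitz by \eqref{scaled}, so
$U_\la(R)\to M$ as well.

\medskip
\noindent{\bf Step III. Convergence in $L^1$.}
The functions $u_\la$ and $w_M(1)$ have the same mass. Hence, by
\eqref{scaled},
\begin{align*}
\frac12\|u_\la-w_M(1)\|_1&=\int_\rr\big(u_\la-w_M(1)\big)^+dy\\
&\leq U_\la(0)+\int_0^R\Big((q'U_\la(y))^{1/q}-y^{\frac1{q-1}}\Big)^+dy
+\big(M-U_\la(R)\big).
\end{align*}
The first and last terms tend to zero by Step II. So does the integral, by
\eqref{upper} and dominated convergence. This proves \eqref{L1}.

\section{Solutions of arbitrary sign}\label{sec.sign}

We now complete the proof of Theorem \ref{main}. Two properties of the
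$N$-waves can be read off from \eqref{nwave}. If $0\leq a\leq b$, then
$w_a\leq w_b$, and so $\|w_b(t)-w_a(t)\|_1=b-a$. Also, a fixed delay $s$ is
harmless: for every $a\in\rr$,
\begin{equation}\label{delay}
\|w_a(t-s)-w_a(t)\|_1=\|w_a(1-s/t)-w_a(1)\|_1\to0\qquad\text{as }t\to\infty .
\end{equation}

\medskip
\noindent{\bf Step I. Bounded data.}
Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$, $u(t)=S(t)\varphi$ and
$m_\pm(t)=\|u^\pm(t)\|_1$. Since $S$ is odd and preserves order,
\[
0\leq u^\pm(t)\leq S(t-s)\big(u^\pm(s)\big),\qquad 0\leq s\leq t .
\]
The right-hand side has mass $m_\pm(s)$. Thus $m_\pm$ is nonincreasing, with a
limit $M_\pm\geq0$, and $M_+-M_-=M$. Moreover, the $L^1$ distance from
$u^\pm(t)$ to the right-hand side is $m_\pm(s)-m_\pm(t)\leq m_\pm(s)-M_\pm$.
Consequently
\[
\|u^\pm(t)-w_{M_\pm}(t)\|_1\leq2\big(m_\pm(s)-M_\pm\big)
+\big\|S(t-s)\big(u^\pm(s)\big)-w_{m_\pm(s)}(t)\big\|_1 .
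\]
For fixed $s$ the last term tends to zero as $t\to\infty$, by Section
\ref{sec.positive} and \eqref{delay}. Letting $s\to\infty$ afterwards, we get
$\|u^\pm(t)-w_{M_\pm}(t)\|_1\to0$.

At each point one of $u^+$, $u^-$ vanishes. Therefore
\begin{align*}
\min\{M_+,M_-\}&=\int_\rr\min\{w_{M_+}(t),w_{M_-}(t)\}\,dx\\
&\leq\|u^+(t)-w_{M_+}(t)\|_1+\|u^-(t)-w_{M_-}(t)\|_1\to0 .
\end{align*}
So one of $M_\pm$ is zero, $w_{M_+}-w_{M_-}=w_M$, and \eqref{L1} holds for
$u$.

\medskip
\noindent{\bf Step II. Integrable data.}
Let $\varphi\in L^1(\rr)$, let $u$ be an entropy solution and let $K$ be its
norm in $L^\infty((0,\infty),L^1(\rr))$. Almost every $s>0$ is a Lebesgue
point of $u:(0,\infty)\to L^1(\rr)$ at which $u(s)$ is bounded and
$\|u(s)\|_1\leq K$. For such $s$, Lemma \ref{comparison}, applied in both
directions, gives $u(t)=S(t-s)u(s)$ for a.e.\ $t>s$. As $s$ can be taken
arbitrarily small, $u$ has a representative in $C((0,\infty),L^1(\rr))$, its
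mass is a constant $\widetilde M$, and \eqref{decay} gives
\begin{equation}\label{decay.2}
\|u(t)\|_\infty\leq(q'K/t)^{1/q},\qquad t>0 .
\end{equation}
By Step I and \eqref{delay}, $\|u(t)-w_{\widetilde M}(t)\|_1\to0$.

It remains to check that $\widetilde M=M$. By \eqref{decay.2},
$\|f(u(t))\|_1\leq Ct^{-1/q'}$, which is integrable on $(0,1)$. Take
$\psi\in C_c^\infty(\rr)$ with $\psi(0)=1$, and set $\psi_n(x)=\psi(x/n)$. The
equation and \eqref{initial} yield
\[
\int_\rr(u(1)-\varphi)\psi_n\,dx
=\int_0^1\!\!\int_\rr\big(f(u)\psi_n'+\psi_nLu\big)\,dx\,dt .
\]
Letting $n\to\infty$ we obtain
$\widetilde M-M=\int_0^1\int_\rr Lu\,dx\,dt=0$. This proves \eqref{limit} for
$p=1$.

\medskip
\noindent{\bf Step III. The case $1<p<\infty$.}
By \eqref{nwave} and \eqref{decay.2},
$\|u(t)-w_M(t)\|_\infty\leq Ct^{-1/q}$. Hence
\[
t^{\frac1q\left(1-\frac1p\right)}\|u(t)-w_M(t)\|_p
\leq C^{1-\frac1p}\|u(t)-w_M(t)\|_1^{1/p}\to0,
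\]
and Theorem \ref{main} is proved. \qed

\begin{remark}
The second moment of $J$ was used only to show that the left-hand side of
\eqref{chebyshev} tends to zero. For this, and hence for Theorem \ref{main},
it is enough that $\int_\rr|x|^qJ(x)\,dx<\infty$. Indeed,
\[
\widehat{G_t}(\xi/\la)
=\exp\Big(-\int_\rr\la^q\big(1-\cos(\xi x/\la)\big)J(x)\,dx\Big).
\]
The integrand is at most $2|\xi x|^qJ(x)$, and it tends to zero pointwise
because $q<2$. So $\widehat{G_t}(\xi/\la)\to1$ for every $\xi$, and L\'evy's
continuity theorem applies.
\end{remark}

\end{document}
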